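\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\paa}{\partial_\alpha}
\newcommand{\PV}{\text{P.V.}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{coment}{Remark}

\title{The confined Muskat problem: short proofs of the differences with infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the results of C\'ordoba, Granero-Belinch\'on and Orive that distinguish the Muskat problem in the strip $\RR\times(-l,l)$ from the problem in the plane. The maximum principle and the decay of the amplitude follow from one subadditivity inequality. The bounds for the slope follow from three pointwise estimates, and they hold whenever the initial slope is at most $1$ and the initial amplitude is at most $l/2$. Finally, we construct without a computer a wave that turns over in the strip and not in the plane.
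\end{abstract}

\section{Introduction}\label{sec0}

Two incompressible fluids of equal viscosity fill a porous layer $\RR\times(-l,l)$ whose floor and ceiling are impermeable. This is the confined version of Muskat's model for aquifers and oil reservoirs \cite{Muskat}. In suitable units the velocity $U$, the pressure $p$ and the density $\rho$ satisfy
\[
U=-\nabla p-\rho e_2,\qquad \nabla\cdot U=0,\qquad \pat\rho+U\cdot\nabla\rho=0 .
\]
The density equals $\rho^1$ above the interface $y=f(x,t)$ and $\rho^2$ below it. We always assume the Rayleigh-Taylor condition $\rho^2>\rho^1$.

Rescaling lengths by $\pi/2l$ and time by $(\rho^2-\rho^1)/8l$, we may take $l=\pi/2$ and $\rho^2-\rho^1=4\pi$. The equation for the interface is then (see \cite{CGO})
\begin{equation}\label{conf}
\pat f(x)=\PV\int_\RR\big[\pax u\;\Xi_1(\eta,u)+\pax v\;\Xi_2(\eta,v)\big]d\eta,
\end{equation}
where $u=f(x)-f(x-\eta)$, $v=f(x)+f(x-\eta)$ and
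\[
\Xi_1(\eta,u)=\frac{\sinh\eta}{\cosh\eta-\cos u},\qquad \Xi_2(\eta,v)=\frac{\sinh\eta}{\cosh\eta+\cos v}.
\]
In the \emph{deep water regime} $l=\infty$ the second term is absent, and $\Xi_1$ is replaced by
\[
\Xi_\infty(\eta,u)=\frac{2\eta}{\eta^2+u^2}.
\]
By a \emph{classical solution} we mean a solution $f\in C([0,T],H^3(\RR))$ with $\|f(t)\|_{L^\infty}<l$ and $\pat f$ continuous. We write $f_0=f(\cdot,0)$.

For infinite depth, C\'ordoba and Gancedo proved local existence \cite{cg07} and maximum principles for the amplitude and for slopes smaller than $1$ \cite{cg09}. Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez showed that graphs can turn over \cite{ccfgl}. The strip was studied by C\'ordoba, Granero-Belinch\'on and Orive \cite{CGO}. Their main results, which describe the effect of the walls, are the following.
\begin{enumerate}
\item[(I)] Classical solutions satisfy $\|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty}$.
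\item[(II)] If $0\le f_0\in L^1$, then $\frac{d}{dt}\|f(t)\|_{L^\infty}\le-c\exp\big(-\frac{\pi\|f_0\|_{L^1}}{l\|f(t)\|_{L^\infty}}\big)$, where $c>0$ depends on $\|f_0\|_{L^1}$, $\|f_0\|_{L^\infty}$, $l$ and the densities.
\item[(III)] The slope satisfies $\|\pax f(t)\|_{L^\infty}\le\|\pax f_0\|_{L^\infty}$ if
\begin{equation}\label{old}
\|\pax f_0\|_{L^\infty}\le1,\qquad \tan\Big(\frac{\pi\|f_0\|_{L^\infty}}{2l}\Big)<\|\pax f_0\|_{L^\infty}\tanh\Big(\frac{\pi}{4l}\Big),
\end{equation}
and a third, longer inequality holds. For data in a certain rectangle $\|f_0\|_{L^\infty}<x(l)$, $\|\pax f_0\|_{L^\infty}<y(l)$, the slope stays below $1$.
\item[(IV)] Some analytic graphs turn over in finite time.
\end{enumerate}
They also gave numerical evidence that some curves turn in the strip but become graphs in the plane. G\'omez-Serrano and Granero-Belinch\'on confirmed this with a computer-assisted proof \cite{GG}. Granero-Belinch\'on obtained global Lipschitz solutions under the hypotheses of (III) \cite{G}. More recently, Zlato\v s extended (I) to interfaces that may touch the walls and need not decay \cite{Z1}. On the half-plane he proved a maximum principle for slopes up to $3/10$, with no condition on the amplitude \cite{Z2}.

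Our purpose is to give short proofs of (I)--(IV) and of the comparison proved in \cite{GG}. From \cite{CGO} we take the model, but none of its theorems or lemmas. Apart from textbook analysis, the only result we quote is the abstract Cauchy-Kowalevski theorem.

In Section \ref{sec1} we write \eqref{conf} in terms of a single angle function. Section \ref{sec2} contains the analytic local existence, which is needed only for the turning waves. The main results are in Section \ref{sec3}. As in \cite{cg09,CGO}, we evaluate the equation at an extremum. The simplifications are these.
\begin{itemize}
\item For (I) and (II), the expansion of a rational trigonometric expression in \cite{CGO} is replaced by the subadditivity of the kernel in its angular variable. The exponent in (II) improves by a factor of two.
\item For (III), we keep the kernels in complex form and use the product formula for $\sinh$. One inequality, valid for every depth, gives both assertions, and the third hypothesis disappears.
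\item For (IV), we test the turning criterion of \cite{ccfgl,CGO} on a step function, for which the integrals are elementary. The comparison of \cite{GG} reduces to $\frac4{17}>\frac15$ and $\cosh4>2\cosh3$.
\end{itemize}

\begin{coment}
Theorems \ref{decay} and \ref{slope} are stated in the original variables. Everywhere else, including all the proofs, we use the normalization of \eqref{conf}. We often omit $t$, and $C$ denotes a constant that may change from line to line. Notice that $-f$ solves \eqref{conf} whenever $f$ does.
\end{coment}

\section{The equation for the interface}\label{sec1}

Let $f$ be a classical solution. We write
\[
w_1=\eta+iu,\qquad w_2=\eta+iv,\qquad \tau=1+i\pax f(x),\qquad D=\pax+\partial_\eta .
\]
The derivative $D$ keeps $x-\eta$ fixed, so $Dw_1=Dw_2=\tau$. Consider
\[
\Theta=2\arctan\Big(\tan\frac u2\coth\frac\eta2\Big)+2\arctan\Big(\tan\frac v2\tanh\frac\eta2\Big).
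\]
Modulo $2\pi$, this is twice the argument of $\sinh\frac{w_1}2\cosh\frac{w_2}2$. Since
\begin{equation}\label{coth}
\coth\frac{w_1}2=\frac{\sinh\eta-i\sin u}{\cosh\eta-\cos u},\qquad \tanh\frac{w_2}2=\frac{\sinh\eta+i\sin v}{\cosh\eta+\cos v},
\end{equation}
the integrand in \eqref{conf} is $\pax\Theta$. Moreover,
\begin{align}
D\Theta&=\im\Big[\tau\Big(\coth\frac{w_1}2+\tanh\frac{w_2}2\Big)\Big],\label{D1}\\
D^2\Theta&=\pax^2f(x)\,(\Xi_1+\Xi_2)+\im\Big[\frac{\tau^2}{\cosh w_2+1}-\frac{\tau^2}{\cosh w_1-1}\Big].\label{D2}
\end{align}
The next lemma is a compact form of the integrations by parts in \cite{CGO}. Half-plane versions appear in \cite{GengG,Z1,Z2}.

\begin{lem}\label{formulas}
The function $\pat\pax f$ is continuous, and
\begin{equation}\label{main}
\pat f=-4f+\PV\int_\RR D\Theta\,d\eta,\qquad \pat\pax f=-8\pax f+\PV\int_\RR D^2\Theta\,d\eta .
\end{equation}
Furthermore, $\int_{-R}^R(f(x,t)-f_0(x))\,dx\to0$ as $R\to\infty$.
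\end{lem}

\begin{proof}
The estimates below are uniform in $(x,t)$, because $f$ is bounded in $H^3\subset C^{2,1/2}$ and $|u|,|v|$ stay away from $\pi$. As $\eta\to0$ we have $w_1=\tau\eta-\frac12\tau'\eta^2+O(|\eta|^{5/2})$, with $\tau'=\pax\tau$. Hence
\[
\tau\coth\frac{w_1}2=\frac2\eta+\frac{\tau'}\tau+O(|\eta|^{1/2}),\qquad
\tau'\coth\frac{w_1}2-\frac{\tau^2}{\cosh w_1-1}=-\frac2{\eta^2}+O(|\eta|^{-1/2}).
\]
Taking imaginary parts, we see that $D\Theta$, like $\Theta$, is continuous across $\eta=0$, and that $D^2\Theta=O(|\eta|^{-1/2})$. As $|\eta|\to\infty$,
\[
D^j\Theta=2\,\pax^jf(x)\sgn\eta+O(e^{-|\eta|}),\qquad j=0,1,2.
\]
Thus the functions $J_j=\PV\int_\RR D^j\Theta\,d\eta$ are continuous. For $j=0,1$, as $R\to\infty$,
\[
\pax\int_{1/R<|\eta|<R}D^j\Theta\,d\eta=\int_{1/R<|\eta|<R}\big(D^{j+1}\Theta-\partial_\eta D^j\Theta\big)d\eta\longrightarrow J_{j+1}-4\pax^jf
\]
uniformly. Therefore $\pat f=\pax J_0=J_1-4f$ and $\pax J_1=J_2-4\pax f$, which gives \eqref{main}.

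Finally, $J_0=\int_\RR(\Theta-2f(x)\sgn\eta)\,d\eta$ is bounded, and it tends to zero as $|x|\to\infty$ by dominated convergence. The last claim follows by integrating $\pat f=\pax J_0$.
\end{proof}

We shall also use the identity
\begin{equation}\label{poisson}
\int_\RR\frac{\sin\theta}{\cosh\eta+\cos\theta}\,d\eta=\Big[2\arctan\Big(\tan\frac\theta2\tanh\frac\eta2\Big)\Big]_{-\infty}^\infty=2\theta,\qquad|\theta|<\pi .
\end{equation}

To describe turning we need the equation for a general curve $z=(z_1,z_2)$. In this case we put $\tilde z=(z_1,-z_2)$ and
\[
X=z_1(\alpha)-z_1(\alpha-\eta),\qquad u=z_2(\alpha)-z_2(\alpha-\eta),\qquad v=z_2(\alpha)+z_2(\alpha-\eta).
\]
With primes denoting $\paa$, the equations in the strip and in the plane are
\begin{align}
\pat z&=\int_\RR\big(z'(\alpha)-z'(\alpha-\eta)\big)\big(\Xi_1(X,u)-\sgn\eta\big)d\eta\nonumber\\
&\qquad+\int_\RR\big(z'(\alpha)-\tilde z'(\alpha-\eta)\big)\big(\Xi_2(X,v)-\sgn\eta\big)d\eta,\label{curve}\\
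\pat z&=\PV\int_\RR\big(z'(\alpha)-z'(\alpha-\eta)\big)\Xi_\infty(X,u)\,d\eta .\label{curvedeep}
\end{align}
In \cite{CGO}, equation \eqref{curve} is written as a principal value without the terms $\sgn\eta$. If that principal value is taken over $|X|<R$, the two forms differ by a multiple of $z'(\alpha)$, which only changes the parametrization.

Suppose that $z_1'>0$ and $z_2=f(z_1,t)$. Then the terms containing $z'(\alpha)$ cancel in $\pat f=\pat z_2-\pax f\,\pat z_1$, and taking $X$ as the variable of integration turns \eqref{curve} into \eqref{conf}.

\section{A result common to both regimes}\label{sec2}

Let $Y_r$ be the space of functions $\zeta=(\zeta_1,\zeta_2)$ that are holomorphic in $|\im\alpha|<r$, real on $\RR$, and satisfy
\[
\|\zeta\|_r=\sup_{|y|<r}\|\zeta(\cdot+iy)\|_{H^2(\RR)}<\infty .
\]
We use the theorem of Nirenberg and Nishida \cite{Nir,Nis}, which for this scale reads as follows. Suppose that, for all $0<r'<r\le r_0$, a map $\mathcal F$ sends the ball $\|\zeta\|_r<\epsilon$ into $Y_{r'}$, with
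\begin{equation}\label{NN}
\|\mathcal F(\zeta)-\mathcal F(\zeta^*)\|_{r'}\le\frac{C}{r-r'}\|\zeta-\zeta^*\|_r,\qquad\|\mathcal F(0)\|_{r'}\le\frac{C}{r_0-r'} .
\end{equation}
Then there are $a>0$ and a unique solution of $\pat\zeta=\mathcal F(\zeta)$, $\zeta(0)=0$ which, for each $r<r_0$, is a $C^1$ function of $|t|<a(r_0-r)$ with values in that ball of $Y_r$.

The following result is due to \cite{ccfgl} in the plane and to \cite{CGO} in the strip. We follow their scheme and include a proof, which needs only an $H^1$ estimate.

\begin{prop}\label{CK}
Let $z^0-(\alpha,0)\in Y_{r_0}$ and $\|z_2^0\|_{L^\infty(\RR)}<\pi/2$. Assume the arc-chord condition $|z^0(\alpha)-z^0(\beta)|\ge c|\alpha-\beta|$ on $\RR$, with $c>0$. Then, for some $r,T>0$, each of \eqref{curve} and \eqref{curvedeep} has a solution with $z(\cdot,0)=z^0$ and $z-z^0\in C^1([-T,T],Y_r)$.
\end{prop}

\begin{proof}
Let $F[z]$ be the right-hand side of either equation. We first bound $\|F[z]\|_{H^1(\RR)}$ for \emph{complex-valued} $z$ with $\|z-z^0\|_{H^2(\RR)}<4\epsilon$. We have
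\[
\Xi_1=\frac12\sum_\pm\coth\frac{X\pm iu}2,\qquad\Xi_2=\frac12\sum_\pm\tanh\frac{X\pm iv}2,\qquad\Xi_\infty=\sum_\pm\frac1{X\pm iu}.
\]
If $\epsilon$ is small, then $|X\pm iu|\ge c|\eta|/2$, and the imaginary parts of $X\pm iu$ and $X\pm iv$ stay in a compact subset of $(-\pi,\pi)$. Also $X-\eta$, $u$ and $v$ are bounded.

Put $g=z'-(1,0)\in H^1$ and $\delta g=g(\alpha)-g(\alpha-\eta)$, so that
\[
|\delta g|\le C\min\{1,|\eta|^{1/2}\},\qquad\|\delta g\|_{L^2}\le C\min\{1,|\eta|\},\qquad (X,u)=\eta z'(\alpha)+O(|\eta|^{3/2}).
\]
Then both $k=\Xi_1-\sgn\eta$ and $k=\Xi_\infty$ satisfy
\[
k=\frac{\mu(\alpha)}\eta\mathbf 1_{|\eta|<1}+\frac{\mu_0}\eta\mathbf 1_{|\eta|>1}+O\big(\min\{|\eta|^{-1/2},\eta^{-2}\}\big),\qquad|\paa k|\le C\frac{|\delta g|}{\eta^2},
\]
where $\mu$ is bounded and $\mu_0\in\{0,2\}$. Truncated Hilbert transforms are uniformly bounded in $L^2$. Together with Minkowski's inequality, this bounds $\int k\,\delta g\,d\eta$ and $\int k\,\delta g'\,d\eta$ in $L^2$. The other term in the derivative satisfies
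\[
\Big\|\int\paa k\,\delta g\,d\eta\Big\|_{L^2}\le C\int_\RR\frac{\min\{1,|\eta|^{3/2}\}}{\eta^2}\,d\eta\le C .
\]
In the second integral of \eqref{curve}, the first factor is bounded in $H^1$, while the second factor and its $\alpha$-derivative are $O(e^{-|\eta|})$. These bounds hold uniformly for the integrals over $1/R<|\eta|<R$, which converge uniformly in $\alpha$ and $z$. Hence $\|F[z]\|_{H^1}\le C$, and $F[z]$ is holomorphic in $z$. By Cauchy's estimate along complex lines, $F$ is Lipschitz from the ball of radius $2\epsilon$ into $H^1$.

Now let $z^0_y=z^0(\cdot+iy)-(iy,0)$, and decrease $r_0$ so that $\|z_y^0-z^0\|_{H^2}<\epsilon$ for $|y|<r_0$. If $\|\zeta\|_r<\epsilon$, the same integrals, with $\eta$ real, extend $\mathcal F(\zeta)=F[z^0+\zeta]$ holomorphically to $|\im\alpha|<r$. On the line $\im\alpha=y$ the extension equals $F[z^0_y+\zeta(\cdot+iy)]$, so the $H^1$ bounds hold on every such line. By Cauchy's formula, one more derivative costs a factor $C/(r-r')$ in the strip $|\im\alpha|<r'$. This proves \eqref{NN}.
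\end{proof}

\section{The effect of the walls}\label{sec3}

\subsection{Maximum principles}

We use the following standard observation twice.

\begin{lem}\label{contact}
Let $g$ and $\pat g$ be continuous on $\RR\times[0,T]$, and let $g\to0$ as $|x|\to\infty$, uniformly in $t$. Let $\sigma>0$ and $g(\cdot,0)\le\sigma$. If $\pat g(x,t)<0$ whenever $g(x,t)=\sigma=\max g(\cdot,t)$, then $g\le\sigma$.
\end{lem}

\begin{proof}
Otherwise, let $t_0<T$ be the last time up to which $g\le\sigma$. There are points with $g(x_n,t_n)>\sigma\ge g(x_n,t_0)$ and $t_n\downarrow t_0$. The $x_n$ are bounded, and at a limit point $x_0$ we get $g(x_0,t_0)=\sigma$ and $\pat g(x_0,t_0)\ge0$. This is a contradiction.
\end{proof}

\subsubsection{The amplitude}

\begin{thm}\label{amplitude}
Every classical solution satisfies $\inf f_0\le f(x,t)\le\sup f_0$. In particular, $\|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty}$, and $f\ge0$ if $f_0\ge0$.
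\end{thm}

\begin{proof}
Suppose that $f(\cdot,t)$ has a global maximum $a>0$ at $x$. Write
\[
b=f(x-\eta),\qquad \phi=\pi-2a,\qquad P(\theta)=\frac{\sin\theta}{\cosh\eta-\cos\theta}.
\]
Then $u=a-b$ and $\phi$ belong to $[0,\pi)$, and $u+\phi=\pi-v$. Since $\tau=1$, formulas \eqref{coth} and \eqref{D1} give $D\Theta=P(u+\phi)-P(u)$. By \eqref{poisson}, $4a=\int_\RR P(\phi)\,d\eta$. Thus \eqref{main} reads
\[
\pat f(x)=-\int_\RR\big[P(u)+P(\phi)-P(u+\phi)\big]d\eta .
\]
The function $P$ inherits the subadditivity of the sine. Indeed, let $d=\cosh\eta-\cos\min\{u+\phi,\pi\}$. The denominators of $P(u)$ and $P(\phi)$ are at most $d$. The denominator of $P(u+\phi)$ equals $d$ if $u+\phi\le\pi$; otherwise it is at most $d$ and the numerator is negative. In both cases
\[
P(u)+P(\phi)-P(u+\phi)\ge\frac{\sin u+\sin\phi-\sin(u+\phi)}d=\frac{2\cos a\,(\sin a-\sin b)}d .
\]
As $b\le a$ and $d\le2\cosh^2(\eta/2)$, we conclude that
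\begin{equation}\label{key}
\pat f(x)\le-\cos a\int_\RR\frac{\sin a-\sin f(x-\eta)}{\cosh^2(\eta/2)}\,d\eta<0 .
\end{equation}
Lemma \ref{contact} gives $f\le\sigma$ for every $\sigma>\sup f_0\ge0$. The lower bound follows by considering $-f$.
\end{proof}

\subsubsection{Decay of the amplitude}

\begin{thm}\label{decay}
Let $f$ be a classical solution with $0\le f_0\in L^1$ and $f_0\not\equiv0$. Then, for almost every $t$,
\[
\frac d{dt}\|f(t)\|_{L^\infty}\le-\frac{\pi(\rho^2-\rho^1)}{16\,l^2}\,\|f_0\|_{L^1}\cos^2\Big(\frac{\pi\|f_0\|_{L^\infty}}{2l}\Big)\exp\Big(-\frac{\pi\|f_0\|_{L^1}}{2l\|f(t)\|_{L^\infty}}\Big).
\]
\end{thm}

\begin{proof}
By Theorem \ref{amplitude} and Lemma \ref{formulas}, $f\ge0$ and $\int_\RR f\,dx=L:=\|f_0\|_{L^1}$. The function $a(t)=\|f(t)\|_{L^\infty}>0$ is Lipschitz, since $\pat f$ is bounded. Where it is differentiable, $a'(t)=\pat f(x,t)$ at any maximum point $x$. For $0\le b\le a$ we have $\sin a-\sin b\ge(a-b)\cos a$, and also $\cosh^2(\eta/2)\le e^{|\eta|}$. So \eqref{key} gives, for every $R>0$,
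\[
-a'\ge e^{-R}\cos^2a\int_{-R}^R\big(a-f(x-\eta)\big)d\eta\ge e^{-R}(2Ra-L)\cos^2a .
\]
The choice $R=L/a$ yields $a'\le-Le^{-L/a}\cos^2a$. It remains to use $a\le\|f_0\|_{L^\infty}$ and to undo the scaling.
\end{proof}

\subsubsection{The slope}

\begin{thm}\label{slope}
Let $f$ be a classical solution with $\|f_0\|_{L^\infty}\le l/2$ and $\|\pax f_0\|_{L^\infty}\le1$. Then
\[
\|\pax f(t)\|_{L^\infty}\le s:=\max\Big\{\|\pax f_0\|_{L^\infty},\ \tan\Big(\frac{\pi\|f_0\|_{L^\infty}}{2l}\Big)\Big\}\le1 .
\]
\end{thm}

\begin{proof}
By Theorem \ref{amplitude} we have $|f|\le m:=\arctan s\le\pi/4$, and we may assume that $s>0$. We apply Lemma \ref{contact} to $(\pax f)^2$. By the symmetry $f\mapsto-f$, it suffices to show that $\pat\pax f(x)<0$ when $\pax f(x)=s=\|\pax f\|_{L^\infty}$.

At such a point $\pax^2f(x)=0$, so \eqref{D2} and \eqref{main} give
\[
\pat\pax f(x)=-8s+\int_\RR(A+B)\,d\eta,
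\]
where
\begin{align*}
A&=-\im\frac{(1+is)^2}{\cosh w_1-1}=\frac{2s(1-\cosh\eta\cos u)+(1-s^2)\sinh\eta\sin u}{(\cosh\eta-\cos u)^2},\\
B&=\phantom{-}\im\frac{(1+is)^2}{\cosh w_2+1}=\frac{2s(1+\cosh\eta\cos v)-(1-s^2)\sinh\eta\sin v}{(\cosh\eta+\cos v)^2}.
\end{align*}
Put $q=\cos2m=(1-s^2)/(1+s^2)\ge0$. Since $|u|,|v|\le2m\le\pi/2$, we have
\begin{equation}\label{uv}
\cos\theta\ge q,\qquad(1-s^2)|\sin\theta|\le(1-s^2)\sin2m=2sq\qquad\text{for }\theta=u,v .
\end{equation}

\emph{The term $B$.} By \eqref{uv} and $1+\cosh\eta\cos v\le\cosh\eta+\cos v$,
\[
B\le2s\Big(\frac1{\cosh\eta+q}+\frac{q\,|\sinh\eta|}{(\cosh\eta+q)^2}\Big).
\]
Using \eqref{poisson}, we obtain $\int_\RR B\,d\eta\le2sH(s)$, with
\[
H(s)=\frac{4m}{\sin2m}+\frac{2q}{1+q}=2\Big(s+\frac1s\Big)\arctan s+1-s^2 .
\]
Now $H'(s)=2(s^{-2}-1)(s-\arctan s)\ge0$ and $H(1)=\pi$. Hence $\int_\RR B\,d\eta\le2\pi s$.

\emph{The term $A$ for $|\eta|\ge2$.} By \eqref{uv}, the numerator of $A$ is at most $2s(1-qe^{-|\eta|})\le2s$. The denominator is at least $(\eta^2/2+\eta^4/24)^2\ge\eta^6/12$. Hence $A\le24s/\eta^6$.

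\emph{The term $A$ for $|\eta|\le2$.} We compare with the deep water kernel by means of
\[
\cosh w_1-1=\frac{w_1^2}2\prod_{n\ge1}\Big(1+\frac{w_1^2}{4\pi^2n^2}\Big)^2 .
\]
Since $|u|\le s|\eta|$, we have $w_1^2=|w_1|^2e^{2i\omega}$ with $|\omega|\le m$, and the real part of $w_1^2$ is nonnegative. So the $n$-th bracket has modulus at least $1$, and its argument is at most $|\eta u|/(2\pi^2n^2)$ in absolute value. The product is therefore $\Lambda e^{i\psi}$, with $\Lambda\ge1$ and $|\psi|\le|\eta u|/6$. As $\sin(2\omega-2m)\le0$, which is the sign used in deep water \cite{cg09},
\[
A=\frac{2(1+s^2)}{\Lambda|w_1|^2}\sin(2\omega-2m+\psi)\le\frac{2(1+s^2)|\psi|}{|w_1|^2}\le\frac{1+s^2}6\,|\sin2\omega|\le\frac s3 .
\]

Adding the three contributions,
\[
\pat\pax f(x)\le\Big(-8+2\pi+\frac3{10}+\frac43\Big)s<0 .\qedhere
\]
\end{proof}

\begin{coment}
Theorem \ref{slope} contains both parts of (III). Under \eqref{old} we have $\|f_0\|_{L^\infty}<l/2$ and $s=\|\pax f_0\|_{L^\infty}$, which is the first part.

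The second part presupposes $\|\pax f_0\|_{L^\infty}\le1$, as one sees at $t=0$. In \cite{CGO} the corner $(x(l),y(l))$ solves a system whose second equation is
\[
N(y)+4\tan\Big(\frac{\pi x}{2l}\Big)=4y\cos\Big(\frac{\pi x}l\Big).
\]
We take the tangents in that system on their principal branch, that is, $0<x<l$ and $0<y<2l$. There the explicit function $N$ is a product of positive factors. Hence $\cos(\pi x(l)/l)>0$, so $x(l)<l/2$ and Theorem \ref{slope} applies.
\end{coment}

\subsection{Turning waves}

We say that a solution of \eqref{curve} or \eqref{curvedeep} \emph{turns} if, for small $|t|$, it is a graph when $t<0$ and is not a graph when $t>0$. We say that it \emph{recoils} if the same holds with the two signs of $t$ exchanged.

\begin{thm}\label{turning}
There is an analytic curve $z^0$, satisfying the hypotheses of Proposition \ref{CK}, whose evolution turns in the strip and recoils in the plane. There is another one whose evolution recoils in the strip and turns in the plane.
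\end{thm}

\begin{proof}
As in \cite{CGO}, we take $z_1^0(\alpha)=\alpha-\alpha e^{-\alpha^2}$. Its derivative is positive for $\alpha\ne0$ and tends to $1$ at infinity, and $z_1^0=\alpha^3+O(\alpha^5)$ at the origin. We look for an odd function $z_2^0=h$ with $(0,h)\in Y_1$, $|h|\le1$ on $\RR$ and $h'(0)>0$. Such a curve is injective and its tangent vector is bounded away from zero. It satisfies the arc-chord condition, so Proposition \ref{CK} applies.

\emph{The criterion} (cf. \cite{ccfgl,CGO}). Let $\gamma=\pat\paa z_1(0,0)$, and suppose that $\gamma\ne0$. The function $\pat\paa z_1$ is bounded, and it has the sign of $\gamma$ near $(0,0)$. Away from $\alpha=0$, the function $\paa z_1^0$ is bounded below by a positive constant. Therefore, for small $|t|$,
\[
\inf_\alpha\paa z_1(\alpha,t)>0\quad\text{if }\gamma t>0,\qquad\qquad\paa z_1(0,t)<0\quad\text{if }\gamma t<0 .
\]
In the second case the curve is still simple but $z_1$ is not injective, so the curve is not a graph. Thus the solution turns if $\gamma<0$ and recoils if $\gamma>0$.

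In the first component of \eqref{curve} or \eqref{curvedeep}, the integrand is continuous at $\eta=0$ and vanishes at infinity. Hence we may compute $\gamma$ by applying $\paa+\partial_\eta$ under the integral, that is, by differentiating with $\beta=\alpha-\eta$ fixed. Since $\paa z_1^0(0)=\paa^2z_1^0(0)=0$, only the derivatives that fall on $z_2(\alpha)$ survive. Using that the curve is odd, we get
\[
\gamma=2h'(0)I[h],\qquad I[h]=\int_0^\infty G\big(z_1^0(\beta),h(\beta)\big)\,\paa z_1^0(\beta)\,d\beta ,
\]
where $G$ is, in the strip and in the plane respectively,
\[
G_c(x,y)=\frac{\sinh x\sin y}{(\cosh x-\cos y)^2}+\frac{\sinh x\sin y}{(\cosh x+\cos y)^2},\qquad G_\infty(x,y)=\frac{4xy}{(x^2+y^2)^2}.
\]
Both kernels are odd in $y$, and
\begin{equation}\label{dom}
|G(x,y)|\le C\min\{x|y|^{-3},x^{-3}\}\qquad\text{for }x>0,\ |y|\le1 .
\end{equation}

\emph{The curve.} The two kernels have different tails. The integrals $W(x)=\int_x^\infty G(\xi,1)\,d\xi$ are
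\[
W_c(x)=\frac{2\sin1\,\cosh x}{\cosh^2x-\cos^21},\qquad W_\infty(x)=\frac2{x^2+1}.
\]
Since $W_c(x)\cosh x$ is decreasing and $\cosh4>2\cosh3$,
\begin{equation}\label{signs}
2W_c(4)-W_c(3)<0,\qquad\text{while}\qquad2W_\infty(4)-W_\infty(3)=\frac4{17}-\frac15>0 .
\end{equation}
For $\sigma=\pm1$ and small $\delta>0$, let $h_\delta$ be the odd function given for $\beta>0$ by
\[
h_\delta(\beta)=\begin{cases}\beta&\text{if }\beta<\delta,\\-\sigma&\text{if }3<z_1^0(\beta)<4,\\ \sigma&\text{if }4<z_1^0(\beta)<1/\delta,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{dom}, the integrand of $I[h_\delta]$ is $O(\beta^2)$ on $(0,\delta)$. Hence, in both regimes,
\[
I[h_\delta]\longrightarrow\sigma\big(2W(4)-W(3)\big)\qquad\text{as }\delta\to0 .
\]
We fix $\delta$ so small that both integrals have the signs of their limits.

Finally, as in \cite{GG}, we regularize with the heat kernel: $h=e^{\epsilon\paa^2}h_\delta$. This function is odd and entire, $(0,h)\in Y_1$, and $|h|\le1$ on $\RR$. As $\epsilon\to0$ we have $h\to h_\delta$ almost everywhere, and $h'\to1$ uniformly on $[0,\delta/2]$. In particular $h(\beta)\ge\beta/2$ on that interval for small $\epsilon$. By \eqref{dom} and dominated convergence, $I[h]\to I[h_\delta]$. In view of \eqref{signs}, for small $\epsilon$ the choice $\sigma=1$ gives the first curve and $\sigma=-1$ gives the second.
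\end{proof}

\begin{coment}
Start the confined evolution of the first curve at a small negative time. The initial datum is then an analytic graph in $H^3$ that does not touch the walls, and the solution ceases to be a graph in finite time. This is (IV). The slope $\paa z_2(0,t)/\paa z_1(0,t)$ blows up as $t\uparrow0$.
\end{coment}

\begin{coment}
The first curve gives the comparison theorem of \cite{GG}. The second shows that the walls can also prevent turning, a fact that we have not found in the literature. Curves assembled from separate pieces to control the sign of $\gamma$ appear in \cite{ccfgl,CGZ,CGO}. What makes the computation explicit here is that the pieces are horizontal.
\end{coment}

\begin{thebibliography}{99}

\bibitem{ccfgl}
A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo, and M.~L\'opez-Fern\'andez.
\newblock Rayleigh-Taylor breakdown for the Muskat problem with applications to water waves.
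\newblock {\em Annals of Math.}, 175:909--948, 2012.

\bibitem{cg07}
D.~C\'ordoba and F.~Gancedo.
\newblock Contour dynamics of incompressible 3-D fluids in a porous medium with different densities.
\newblock {\em Comm. Math. Phys.}, 273(2):445--471, 2007.

\bibitem{cg09}
D.~C\'ordoba and F.~Gancedo.
\newblock A maximum principle for the Muskat problem for fluids with different densities.
\newblock {\em Comm. Math. Phys.}, 286(2):681--696, 2009.

\bibitem{CGZ}
D.~C\'ordoba, J.~G\'omez-Serrano, and A.~Zlato\v s.
\newblock A note on stability shifting for the Muskat problem.
\newblock arXiv:1501.02694, 2015.

\bibitem{CGO}
D.~C\'ordoba Gazolaz, R.~Granero-Belinch\'on, and R.~Orive Illera.
\newblock The confined Muskat problem: differences with the deep water regime.
\newblock {\em Commun. Math. Sci.}, 12(3):423--455, 2014. arXiv:1209.1575.

\bibitem{GengG}
Z.~Geng and R.~Granero-Belinch\'on.
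\newblock A unified approach towards the impossibility of finite time vanishing depth for incompressible free boundary flows.
\newblock arXiv:2202.11943, 2022.

\bibitem{GG}
J.~G\'omez-Serrano and R.~Granero-Belinch\'on.
\newblock On turning waves for the inhomogeneous Muskat problem: a computer-assisted proof.
\newblock {\em Nonlinearity}, 27(6):1471--1498, 2014. arXiv:1311.0430.

\bibitem{G}
R.~Granero-Belinch\'on.
\newblock Global existence for the confined Muskat problem.
\newblock {\em SIAM J. Math. Anal.}, 46(2):1651--1680, 2014. arXiv:1303.1769.

\bibitem{Muskat}
M.~Muskat.
\newblock {\em The flow of homogeneous fluids through porous media}.
\newblock McGraw-Hill, 1937.

\bibitem{Nir}
L.~Nirenberg.
\newblock An abstract form of the nonlinear Cauchy-Kowalewski theorem.
\newblock {\em J. Differential Geometry}, 6:561--576, 1972.

\bibitem{Nis}
T.~Nishida.
\newblock A note on a theorem of Nirenberg.
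\newblock {\em J. Differential Geometry}, 12:629--633, 1977.

\bibitem{Z1}
A.~Zlato\v s.
\newblock The 2D Muskat problem I: local regularity on the half-plane, plane, and strips.
\newblock arXiv:2401.14659, 2024.

\bibitem{Z2}
A.~Zlato\v s.
\newblock The 2D Muskat problem II: stable regime small data singularity on the half-plane.
\newblock arXiv:2401.14660, 2024.

\end{thebibliography}
\end{document}
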